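\documentclass[10pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newcommand{\Nx}{\mathcal{N}}
\newcommand{\dk}{\frac{\mathrm{d}^Dk}{(2\pi)^D}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\fp}{\mathrm{f.p.}\!\int}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{The complete first quantum correction to the Josephson frequency of extended atomic junctions in one, two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the full one-loop correction to the Josephson frequency of two uniform Bose gases with a local coherent coupling, at any ratio $\Lambda$ of interaction to tunneling energy and in the presence of an interaction between the two gases. The calculation starts from an exact sum-rule identity. For a system with finitely many modes we prove that it gives the exact $1/N$ term of the gap. For an infinite tunnel junction we obtain closed formulas in $D=3,1,2$. In every dimension and at every $\Lambda$, the frequency lies strictly below the estimate based on the beyond-mean-field equation of state of the separate sites. In $D=3$ the correction tends to $5/6$ of that estimate at large $\Lambda$ and becomes negative at small $\Lambda$. In $D=1$ it is three times that estimate at small $\Lambda$ and grows logarithmically at large $\Lambda$. In $D=2$ its sign is opposite to the one previously reported. We also derive the collisionless thermal shift, which in $D=3$ is positive at low temperature.
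\end{abstract}

\maketitle

\section{Introduction}

The population imbalance of two weakly linked condensates oscillates at the Josephson frequency \cite{smerzi,albiez}. In an extended junction the link acts at every point of the sample. This happens for two parallel tubes \cite{pigneur}, for two parallel planes, and for two internal states coupled by a resonant field \cite{zibold,abad}. The Josephson oscillation then coexists with a continuum of Bogoliubov modes, whose zero-point motion shifts its frequency.

Bardin, Lorenzi and Salasnich \cite{bardin} estimated this shift in $D=1,2,3$ by inserting the beyond-mean-field energy of an isolated gas \cite{lhy,lieb,schick,popov} into the two-site Lagrangian. They found an increase of the frequency in $D=2,3$ and a decrease in $D=1$. We call this procedure the local approximation. It has also been applied to double wells \cite{abdullaev}. It was recently extended to three-dimensional barrier junctions at finite temperature, with a tunneling amplitude rescaled by the condensate fraction \cite{bardin26}, following the known dependence of the Josephson energy on the condensate density \cite{meier}. The local approximation assumes that the fluctuations are those of uncoupled gases and that they follow the oscillation instantaneously. Both assumptions produce errors of the same order as the correction itself.

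Other works address parts of the problem. Effective actions give quantum corrections for junctions without spatial modes \cite{furutani,vianello,hideg}. The effect of the coherent coupling on the ground-state energy has been calculated and measured \cite{cappellaro,lavoine}. One-loop self-energies have been used for the damping of phonons in coupled gases \cite{recati} and for the spectrum of spin-1 condensates \cite{phuc}. In $D=1$ and for weak tunneling, the sine-Gordon model gives the scaling of the gap \cite{gritsev}, and thermal phase fluctuations are known to lower the frequency \cite{grisins}. To our knowledge, the complete first-order shift across the Rabi and Josephson regimes has not been obtained in any dimension $D\geq1$.

Here we obtain it. Section~\ref{sec:mf} introduces the model. Section~\ref{sec:gen} derives the correction in arbitrary dimension and compares it with the local approximation. Sections~\ref{sec:3d}, \ref{sec:1d} and \ref{sec:2d} give closed formulas for $D=3,1,2$, and Section~\ref{sec:T} treats nonzero temperature.

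\section{Mean-field results}\label{sec:mf}

\subsection{D-dimensional case}

We consider $N$ bosons of mass $m$ on two sites, each a periodic box of volume $V=L^D$. Throughout the paper $n=N/V$ is the total density. The Hamiltonian is
\begin{equation}\label{H0}
\begin{split}
H=\int \mathrm{d}^Dr\,\Big[&\sum_{i=1,2}\Big(-\frac{\hbar^2}{2m}\psi_i^\dagger\nabla^2\psi_i+\frac{g_0}{2}\psi_i^\dagger\psi_i^\dagger\psi_i\psi_i\Big)\\
&+g_{12}\,\psi_1^\dagger\psi_2^\dagger\psi_2\psi_1-\frac{J}{2}\big(\psi_1^\dagger\psi_2+\psi_2^\dagger\psi_1\big)\Big],
\end{split}
\end{equation}
with $J>0$ and $-g_0<g_{12}\leq g_0$. For $g_{12}=0$ and uniform classical fields this is the model of Ref.~\cite{bardin}. A nonzero $g_{12}$ describes internal coupling. We regularize the contact interaction on a cubic grid \cite{mora03} with an odd number of points per side. Momenta lie in the first Brillouin zone and are added modulo the reciprocal lattice, and $\varepsilon_k=\hbar^2k^2/2m$.

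Let $a_k$ and $b_k$ be the Fourier modes of $(\psi_1+\psi_2)/\sqrt2$ and $(\psi_1-\psi_2)/\sqrt2$. We define
\begin{equation}
\begin{aligned}
\rho_k&=\sum_p\big(a^\dagger_{p+k}a_p+b^\dagger_{p+k}b_p\big),&
\sigma_k&=\sum_p\big(a^\dagger_{p+k}b_p+b^\dagger_{p+k}a_p\big),\\
\tau_k&=\sum_p b^\dagger_{p+k}b_p,&
\xi_k&=\rho_k-2\tau_k ,
\end{aligned}
\end{equation}
together with $\mu_d=(g_0+g_{12})n/2>0$ and $\mu_s=(g_0-g_{12})n/2\geq0$. Up to a constant,
\begin{equation}\label{H}
H=\sum_k\big[\varepsilon_ka_k^\dagger a_k+(\varepsilon_k+J)b_k^\dagger b_k\big]
+\frac{\mu_d}{2N}\sum_{k\neq0}\rho_k\rho_{-k}+\frac{\mu_s}{2N}\sum_k\sigma_k\sigma_{-k}.
\end{equation}
The imbalance is $Z=N_1-N_2=\sigma_0$. It has zero momentum and is odd under the exchange of the sites. We define $\hbar\Omega$ as the excitation energy of the lowest state with these quantum numbers. Thus $\Omega$ is the lowest frequency in the linear response of the imbalance.

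\subsection{Josephson frequency}

Replacing $a_0$ by $\sqrt N$ and keeping the quadratic terms amounts to the substitutions
\begin{equation}\label{sub}
\rho_k,\ \xi_k\to\sqrt N\,(a_k^\dagger+a_{-k})\quad(k\neq0),\qquad
\sigma_k\to\sqrt N\,(b_k^\dagger+b_{-k}).
\end{equation}
We call the resulting Hamiltonian $H_2$. Its density and spin quasiparticles, $\alpha_k$ and $\beta_k$, have the well-known energies \cite{abad}
\begin{equation}
E^d_k=\sqrt{\varepsilon_k(\varepsilon_k+2\mu_d)},\qquad
E^s_k=\sqrt{(\varepsilon_k+J)(\varepsilon_k+J+2\mu_s)} .
\end{equation}
In terms of the structure factors
\begin{equation}
d_k=\sqrt{\frac{\varepsilon_k}{\varepsilon_k+2\mu_d}},\qquad
s_k=\sqrt{\frac{\varepsilon_k+J}{\varepsilon_k+J+2\mu_s}},
\end{equation}
one has
\begin{equation}\label{bog}
\begin{gathered}
a_k^\dagger+a_{-k}=\sqrt{d_k}\,(\alpha_k^\dagger+\alpha_{-k}),\qquad
b_k^\dagger+b_{-k}=\sqrt{s_k}\,(\beta_k^\dagger+\beta_{-k}),\\
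2\langle b_k^\dagger b_k\rangle=\tfrac12\big(s_k+s_k^{-1}\big)-1 ,
\end{gathered}
\end{equation}
where the average is taken in the quasiparticle vacuum. The Josephson mode is $\beta_0$, and its energy is
\begin{equation}
\Delta\equiv\hbar\Omega_{mf}=J\sqrt{1+\Lambda},\qquad \Lambda\equiv\frac{2\mu_s}{J}.
\end{equation}
For $g_{12}=0$ this is the mean-field frequency of Ref.~\cite{smerzi}, with $\Lambda=g_0n/J$. We write the corrected frequency as
\begin{equation}\label{defdelta}
\Omega=\Omega_R\sqrt{1+\Lambda(1+\delta_D)},\qquad \Omega_R=J/\hbar ,
\end{equation}
and our task is to find $\delta_D$.

\section{Beyond-mean-field: D-dimensional case}\label{sec:gen}

\subsection{An exact relation for the gap}

Sum rules are commonly used to bound collective frequencies \cite{book}. We use them together with the equation of motion, which determines the spectral weight lying outside the Josephson line. This turns the bound into an equality and avoids the evaluation of cubic and quartic vertices.

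Let $X=\xi_0$ and $Y=\sum_p(b_p^\dagger a_p-a_p^\dagger b_p)=-Y^\dagger$. The tunneling term is $-JX/2$ plus a constant. The kinetic energy and all $\rho_k$ commute with $Y$ and $Z$, while $[\sigma_k,Y]=2\xi_k$ and $[\xi_k,Y]=-2\sigma_k$. Therefore
\begin{equation}\label{comm}
[H,Z]=JY,\qquad [H,Y]=JZ+\frac{\mu_s}{N}\sum_k\{\sigma_k,\xi_{-k}\}.
\end{equation}
Inserting $\xi_k=\rho_k-2\tau_k$ and $\rho_0=N$ gives
\begin{equation}\label{eom}
\begin{gathered}
[H,[H,Z]]=\Delta^2Z+2J\mu_sW,\\
W=\frac1N\sum_{k\neq0}\sigma_k\rho_{-k}-\frac1N\sum_k\{\sigma_k,\tau_{-k}\}.
\end{gathered}
\end{equation}
Let $|0\rangle$ be the exact ground state. Let $|l\rangle$, $l\geq1$, be the exact odd states of zero momentum, with excitation energies $e_1=\hbar\Omega\leq e_2\leq\dots$. With $Z_l=\langle l|Z|0\rangle$ and $W_l=\langle l|W|0\rangle$, Eq.~(\ref{eom}) reads
\begin{equation}\label{ZW}
(e_l^2-\Delta^2)Z_l=2J\mu_sW_l .
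\end{equation}
Equation (\ref{comm}) also gives the first and third moments,
\begin{align}
\sum_le_l|Z_l|^2&=\tfrac12\langle[Z,[H,Z]]\rangle=J\langle X\rangle,\label{m1}\\
\sum_le_l^3|Z_l|^2&=\frac{J^2}{2}\langle[[H,Y],Y]\rangle
=J^3\langle X\rangle+\frac{2J^2\mu_s}{N}\sum_k\langle\xi_k\xi_{-k}-\sigma_k\sigma_{-k}\rangle .\label{m3}
\end{align}
We subtract $\Delta^2$ times (\ref{m1}) from (\ref{m3}) and use (\ref{ZW}) for all $l\geq2$. Provided $e_2>\Delta$, we obtain the exact identity
\begin{equation}\label{exact}
(\hbar\Omega)^2-\Delta^2=\frac{2J^2\mu_s}{f}\Big[B-2\mu_s\sum_{l\geq2}\frac{e_l|W_l|^2}{e_l^2-\Delta^2}\Big],
\end{equation}
where
\begin{align}
B&=\frac1N\sum_k\langle\xi_k\xi_{-k}-\sigma_k\sigma_{-k}\rangle-\langle X\rangle,\label{B}\\
f&=e_1|Z_1|^2=J\langle X\rangle-4J^2\mu_s^2\sum_{l\geq2}\frac{e_l|W_l|^2}{(e_l^2-\Delta^2)^2}.\label{f}
\end{align}
As we now show, $f$ is of order $N$ and the bracket in (\ref{exact}) is of order one. The leading Bogoliubov approximation to the right-hand side therefore gives the next order of the gap.

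\subsection{Josephson frequency at large $N$}\label{sec:proof}

We let $N\to\infty$ with the grid, $J$, $\mu_d$ and $\mu_s$ fixed. The convergence to Bogoliubov theory in this limit is standard \cite{lewin,bossmann}. We include the short argument needed for our model. Constants $c,C>0$ do not depend on $N$.

Let $\Nx=N-a_0^\dagger a_0$. As in Ref.~\cite{lewin}, we identify the $N$-particle space with the part $\Nx\leq N$ of the Fock space of the other modes. For any such mode $q$, the operator $a_0^\dagger q$ becomes $\sqrt{N-\Nx}\,q$. Since $|\sqrt{N-\Nx}-\sqrt N|\leq\Nx/\sqrt N$, each substitution in (\ref{sub}) has an error bounded by $C(\Nx+1)$. The same bound holds for $\tau_k$. Hence, on this space,
\begin{equation}\label{rem}
\|(H-H_2)\Psi\|+\|(W-W_2)\Psi\|\leq CN^{-1/2}\|(\Nx+1)^{3/2}\Psi\|,
\end{equation}
where $W_2=\sum_{k\neq0}(b_k^\dagger+b_{-k})(a_{-k}^\dagger+a_k)$.

We next bound the moments of $\Nx$. Both interaction terms in (\ref{H}) are nonnegative, so $H\geq c\Nx$. Moreover, $H$ changes $\Nx$ by at most two, with off-diagonal blocks of norm at most $C(\Nx+1)$. For $H\Psi=E\Psi$ and $G=(\Nx+1)^{p/2}$ it follows that
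\begin{equation}
\langle G(H-E)G\rangle=\tfrac12\langle[G,[H,G]]\rangle\leq C_p\langle(\Nx+1)^{p-1}\rangle .
\end{equation}
Using $H\geq c\Nx$ on the left and iterating in $p$, we find
\begin{equation}\label{mom}
\langle(\Nx+1)^p\rangle\leq C'_p(1+E)^p .
\end{equation}

The eigenvectors of $H_2$ have finite moments too, and can be truncated at $\Nx\leq N$ with an error smaller than any power of $1/N$. We use them as trial states for $H$ in the min--max principle, and then use the eigenvectors of $H$ as trial states for $H_2$. By (\ref{rem}) and (\ref{mom}), every fixed level of $H$ converges to the corresponding level of $H_2$, in each sector of momentum and parity. The state $|0\rangle$ converges to the nondegenerate quasiparticle vacuum $|\mathrm{vac}\rangle$. By (\ref{mom}) and the Cauchy--Schwarz inequality, this convergence persists after multiplication by any power of $\Nx+1$.

The lowest odd state of $H_2$ with zero momentum is $\beta_0^\dagger|\mathrm{vac}\rangle$. Any other such state contains a phonon or at least three spin quasiparticles. Thus $e_1\to\Delta$, while $e_2\geq\Delta+c$ for large $N$.

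We can now evaluate (\ref{exact}). The $k=0$ part of (\ref{B}) contains $X^2/N-X=-2\tau_0+4\tau_0^2/N$. Using (\ref{bog}), and noting that $d_0=0$, we get
\begin{equation}\label{Blim}
B\to\sum_k\big(d_k-s_k-2\langle b_k^\dagger b_k\rangle\big)
=\sum_k\Big(1+d_k-\frac32s_k-\frac{1}{2s_k}\Big).
\end{equation}
Furthermore, in norm,
\begin{equation}
W|0\rangle\to\sum_{k\neq0}\sqrt{d_ks_k}\,\beta_k^\dagger\alpha_{-k}^\dagger|\mathrm{vac}\rangle .
\end{equation}
The pair states in this sum are orthonormal. By (\ref{rem}) they are approximate eigenvectors of $H$, with excitation energies $P_k=E_k^d+E_k^s>\Delta$. The functions of $e_l$ appearing in (\ref{exact}) and (\ref{f}) are bounded and continuous on $[\Delta+c,\infty)$. Consequently
\begin{equation}
\sum_{l\geq2}\frac{e_l|W_l|^2}{e_l^2-\Delta^2}\to\sum_{k\neq0}\frac{d_ks_kP_k}{P_k^2-\Delta^2},
\qquad f=JN+O(1).
\end{equation}
We have proved that
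\begin{equation}\label{main}
(\hbar\Omega)^2=\Delta^2+\frac{2J\mu_s}{N}\sum_kF_k+o(1/N),
\end{equation}
with
\begin{equation}\label{F}
\boxed{\;F_k=1+d_k-\frac32s_k-\frac1{2s_k}-\frac{2\mu_s\,d_ks_kP_k}{P_k^2-\Delta^2}\;}
\end{equation}
where the last term is absent at $k=0$.

Two limits provide checks. For $g_{12}=g_0$ we have $\mu_s=0$ and $\Omega=\Omega_R$, as required by spin-rotation symmetry. For a grid with a single point and $g_{12}=0$, set $U=g_0/V$. At $\Lambda\ll1$, Eq.~(\ref{main}) replaces $UN$ by $U(N-1)$, in agreement with first-order perturbation theory. At $\Lambda\gg1$ it gives $\hbar\Omega=\Delta-U/4$, the anharmonic shift of the quantum pendulum.

\subsection{The infinite system}

We pass to the infinite system in the way that defines the Lee-Huang-Yang term: we take the infinite-volume and continuum limits of the first-order coefficient. The expansion parameter is then the inverse number of atoms in a healing volume. We do not claim a bound on the remainder in (\ref{main}) that is uniform in these limits.

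Since $P_k^2-\Delta^2\geq2\Delta E_k^d$ and $d_k/E_k^d=1/(\varepsilon_k+2\mu_d)$, the function $F_k$ is bounded as $k\to0$. There is thus no infrared divergence, even in $D=1$. At large momentum $F_k=-\mu_d/\varepsilon_k+O(k^{-4})$.

In $D=2,3$ this tail is cancelled when the bare couplings in $\Delta^2$ are expressed through the physical ones. In $D=3$ each bare coupling is $g+g^2\int\mathrm{d}^3k/[(2\pi)^32\varepsilon_k]$. This multiplies $\mu_s$ by $1+n^{-1}\int\mathrm{d}^3k\,\mu_d/[(2\pi)^3\varepsilon_k]$. Hence
\begin{equation}\label{delta}
\delta_D=\frac1n\int\dk\,\big(F_k+Q_k\big),
\end{equation}
with $Q_k=0$ in $D=1$ and $Q_k=\mu_d/\varepsilon_k$ in $D=3$. The counterterm for $D=2$ is given in Section~\ref{sec:2d}.

\subsection{Tunnel junction and comparison with the local approximation}

From now on $g_{12}=0$ unless stated otherwise, so that $\mu_d=\mu_s=\mu=g_0n/2$. We drop the index $k$. In terms of $d$ and $s$ one has $E^d=2\mu d/(1-d^2)$, $E^s=2\mu s/(1-s^2)$ and $J=2\mu(s^2-d^2)/[(1-d^2)(1-s^2)]$. These relations give
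\begin{equation}\label{P}
P=\frac{2\mu(s+d)(1-ds)}{(1-d^2)(1-s^2)},\qquad
P^2-\Delta^2=\frac{8\mu^2d\,(s+d)}{(1-d^2)(1-s^2)} .
\end{equation}
Thus $P/(P^2-\Delta^2)=(1-ds)/(4\mu d)$, and (\ref{F}) simplifies to
\begin{equation}\label{F0}
F=1+d\Big(1+\frac{s^2}{2}\Big)-2s-\frac1{2s}.
\end{equation}

In the local approximation, $g_0$ is replaced by the second derivative of the energy density of one site with respect to its density $n/2$. The zero-point energy density is $\frac12\int\dk(E^d-\varepsilon-\mu)$. The local approximation is therefore Eq.~(\ref{delta}), with the same counterterm and with $F$ replaced by
\begin{equation}
F^{\rm loc}=\mu\,\frac{\partial^2E^d}{\partial\mu^2}=-\frac12d\,(1-d^2).
\end{equation}
Subtracting this from (\ref{F0}), we find
\begin{equation}\label{diff}
F=F^{\rm loc}-\frac{(1-s)^2}{2s}-\frac{s-d}{2}\,\big[3-d(s+d)\big].
\end{equation}
Since $0\leq d<s<1$, both new terms are negative. Hence
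\begin{equation}\label{ineq}
\delta_D<\delta_D^{\rm loc}\qquad\text{for } D=1,2,3\text{ and all }\Lambda>0 .
\end{equation}
The first new term equals $-2\langle b_k^\dagger b_k\rangle$ and describes the loss of coherence between the sites. It survives for $J\to0$, where it reproduces the expected proportionality of the Josephson energy to the condensate density \cite{meier}. The second term vanishes for $J\to0$. It accounts for the gap of the spin modes and for the finite frequency of the oscillation.

To perform the integrals we set $\varepsilon=2\mu t$ and $j=1/\Lambda$. Then
\begin{equation}\label{Ft}
\begin{gathered}
F=1+\frac32d-\frac{d}{2(t+j+1)}-2s-\frac1{2s},\\
d=\sqrt{\frac{t}{t+1}},\qquad s=\sqrt{\frac{t+j}{t+j+1}} .
\end{gathered}
\end{equation}

\section{Beyond-mean-field: D=3 case}\label{sec:3d}

With $g_0=4\pi\hbar^2a_s/m$ and $\gamma=a_s^3n$, Eq.~(\ref{delta}) becomes
\begin{equation}\label{d3}
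\delta_3=4\sqrt{\frac{2\gamma}{\pi}}\;I_3(\Lambda),\qquad
I_3=\int_0^\infty\!\sqrt t\,\Big(F+\frac1{2t}\Big)\dt .
\end{equation}
We integrate term by term up to a large cutoff and discard the half-integer powers of the cutoff, which cancel in the sum. We denote this finite part by f.p. The terms $1$ and $1/(2t)$ then give zero.

The terms containing $d$ follow from
\begin{equation}\label{elem}
\begin{gathered}
\fp_0^\infty\!\frac{\dt}{\sqrt{t+1}}=-2,\qquad
\fp_0^\infty\!\frac{t\dt}{\sqrt{t+1}}=\frac43,\\
A\equiv\int_0^\infty\!\frac{\dt}{\sqrt{t+1}\,(t+j+1)}=2\sqrt\Lambda\,\arccot\sqrt\Lambda .
\end{gathered}
\end{equation}
They contribute $2+[2+(j+1)A]/2$ to $I_3$.

For the terms containing $s$, let $R=\sqrt{t(t+j)(t+j+1)}$ and $M_p=\fp_0^\infty t^p\dt/R$. Then
\begin{equation}\label{sR}
\frac1{\sqrt t}\Big(2s+\frac1{2s}\Big)=\frac{5t+5j+1}{2R}.
\end{equation}
The substitution $t=(j+1)\cot^2\theta$ gives $s=\sqrt{1-\kappa\sin^2\theta}$, where
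\begin{equation}
\kappa=\frac1{1+j}=\frac{\Lambda}{1+\Lambda}.
\end{equation}
We write $\mathrm K=\int_0^{\pi/2}\mathrm d\theta/s$ and $\mathrm E=\int_0^{\pi/2}s\,\mathrm d\theta$ for the complete elliptic integrals of parameter $\kappa$. One finds $M_0=2\sqrt\kappa\,\mathrm K$ directly. An integration by parts gives
\begin{equation}
M_1+(j+1)M_0=\frac2{\sqrt\kappa}\int_0^{\pi/2}\Big(\frac1s-1\Big)\frac{\mathrm d\theta}{\sin^2\theta}
=\frac{2(\mathrm K-\mathrm E)}{\sqrt\kappa}.
\end{equation}
The identity $\fp_0^\infty R'(t)\dt=0$ fixes $M_2$. Altogether,
\begin{equation}\label{M}
M_0=2\sqrt\kappa\,\mathrm K,\quad M_1=-\frac{2\mathrm E}{\sqrt\kappa},\quad
3M_2=-2(2j+1)M_1-j(j+1)M_0 .
\end{equation}
The terms containing $s$ contribute $-[5M_2+(5j+1)M_1]/2$, and we arrive at
\begin{equation}\label{I3}
\boxed{\;I_3=3+\frac{1+\Lambda}{\sqrt\Lambda}\arccot\sqrt\Lambda
-\frac{(5+2\kappa)\,\mathrm E-5(1-\kappa)\,\mathrm K}{3\kappa^{3/2}}\;}
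\end{equation}

The local approximation gives $I_3^{\rm loc}=2$, which is the result of Ref.~\cite{bardin}. In the Josephson regime, $\Lambda\gg1$, Eq.~(\ref{I3}) tends instead to $5/3$, so that
\begin{equation}
\frac{\Omega}{\Omega_{mf}}\bigg|_{\Lambda\gg1}=\sqrt{1+\frac{20}{3}\sqrt{\frac{2\gamma}{\pi}}}.
\end{equation}
The missing amount, $\frac43\sqrt{2\gamma/\pi}$, is exactly the Bogoliubov depletion of a gas of density $n/2$.

In the Rabi regime, $\Lambda\ll1$, one finds $I_3=2-\pi/(4\sqrt\Lambda)+O(\sqrt\Lambda)$, that is
\begin{equation}\label{rabi3}
\delta_3\simeq-\frac{a_s}{\hbar}\sqrt{\frac{mJ}{2}}+8\sqrt{\frac{2\gamma}{\pi}} .
\end{equation}
The correction therefore changes sign; Eq.~(\ref{I3}) vanishes at $\Lambda\simeq0.14$. Perturbation theory requires both terms of (\ref{rabi3}) to be small.

The first term of (\ref{rabi3}) can be checked with two-body physics. Two condensate atoms scatter virtually into the antisymmetric state with amplitude $g_0/2$ and at an extra energy cost $2J$. A pair made of one symmetric and one antisymmetric atom has no such channel. Second-order perturbation theory then gives
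\begin{equation}
\delta_3=\frac{g_0}{2}\int\frac{\mathrm d^3k}{(2\pi)^3}\Big(\frac1{2\varepsilon_k+2J}-\frac1{2\varepsilon_k}\Big)=-\frac{a_s}{\hbar}\sqrt{\frac{mJ}{2}},
\end{equation}
in agreement with (\ref{rabi3}). The same mechanism produces the $\sqrt J$ term observed in the equation of state \cite{lavoine}.

For an internal junction with general $g_{12}$, Eqs.~(\ref{F}) and (\ref{delta}) give $\delta_3$ as one convergent radial integral. When $g_{12}\to g_0$ at fixed $J$, one has $F\to d-1$ and $\delta_3\to\frac{64}{3}\sqrt{\gamma/\pi}$. This is the Lee-Huang-Yang correction to the derivative of the energy with respect to the coupling, as expected for a small difference $g_0-g_{12}$.

\section{Beyond-mean-field: D=1 case}\label{sec:1d}

Here $g_0=-2\hbar^2/(ma_s)$ and $\gamma=a_sn<0$, and weak coupling means $|\gamma|\gg1$. Equation (\ref{delta}) becomes
\begin{equation}\label{d1}
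\delta_1=\frac{I_1(\Lambda)}{\pi\sqrt{-\gamma}},\qquad I_1=\int_0^\infty\frac{F}{\sqrt t}\dt .
\end{equation}
By (\ref{elem}) and (\ref{sR}), $I_1=-3-A/2-[5M_1+(5j+1)M_0]/2$. Inserting (\ref{M}), we obtain
\begin{equation}\label{I1}
\boxed{\;I_1=-3-\sqrt\Lambda\,\arccot\sqrt\Lambda+\frac{5\,\mathrm E-(5-4\kappa)\,\mathrm K}{\sqrt\kappa}\;}
\end{equation}
The local approximation gives $I_1^{\rm loc}=-1$, again the result of Ref.~\cite{bardin}. The limits of (\ref{I1}) are
\begin{equation}\label{lim1}
I_1\simeq-3+\frac\pi4\sqrt\Lambda\quad(\Lambda\ll1),\qquad
I_1\simeq1-\ln\big(4\sqrt\Lambda\big)\quad(\Lambda\gg1).
\end{equation}
The correction is thus three times the local value in the Rabi regime, and exceeds it by an unbounded factor in the Josephson regime. The expansion requires $\ln\Lambda\ll\sqrt{-\gamma}$.

The logarithm provides a nonperturbative check. Each tube has Luttinger parameter $K_L\simeq\pi\sqrt{-\gamma}/2$, and the tunneling operator has scaling dimension $1/(2K_L)$. Sine-Gordon theory \cite{gritsev} therefore predicts $\Omega^2\propto J^{4K_L/(4K_L-1)}\simeq J\,[1+(\ln J)/(4K_L)]$. Equations (\ref{d1}) and (\ref{lim1}) have precisely this dependence on $J$.

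In $D=1$ the sum in the spectral weight (\ref{f}) grows as $\ln L$. This is the usual sign of an edge singularity in a one-dimensional gas \cite{imambekov}. In an infinite tube, $\Omega$ should accordingly be read as the position of the absorption threshold.

\section{Beyond-mean-field: D=2 case}\label{sec:2d}

In two dimensions a reference coupling must be chosen. To allow a direct comparison we take the one used in Ref.~\cite{bardin},
\begin{equation}
g_r=\frac{4\pi\hbar^2}{m}\,\eta,\qquad
\eta=-\frac1{\ln\big(\pi e^{2\gamma_E+1}a_s^2n/2\big)}\ll1,
\end{equation}
where $\gamma_E$ is Euler's constant, and we set $\Lambda=g_rn/J$.

The two-body $T$ matrix at energy $-E_r$ is $(4\pi\hbar^2/m)/\ln(E_b/E_r)$, with $E_b=4\hbar^2e^{-2\gamma_E}/(ma_s^2)$. It equals $g_r$ for $E_r=2\pi e\hbar^2n/m$. To second order, the bare coupling is then $g_r+g_r^2\int\mathrm d^2k/[(2\pi)^2(2\varepsilon_k+E_r)]$. Hence $Q_k=g_rn/(2\varepsilon_k+E_r)$ and
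\begin{equation}\label{d2}
\delta_2=2\eta\int_0^\infty\Big(F+\frac1{2t+e/(2\eta)}\Big)\dt .
\end{equation}

Let $w=\sqrt{1+\Lambda}$ and $u=\artanh(1/w)$. We integrate up to $t_c\gg1$ and write $\ell=\frac12\ln(4t_c)$. The primitive of $[t/(t+1)]^{\pm1/2}$ is $\sqrt{t(t+1)}\mp\operatorname{arsinh}\sqrt t$. Up to terms that vanish as $t_c\to\infty$, this gives
\begin{equation}
\int_0^{t_c}\!d\dt=t_c+\frac12-\ell,\qquad
\int_0^{t_c}\!s^{\pm1}\dt=t_c+\frac12-\frac1{1+w}\mp(\ell-u).
\end{equation}
Taking $d$ as the integration variable, we also find
\begin{equation}
\int_0^{t_c}\frac{d}{t+j+1}\dt=2\ell-2wu .
\end{equation}
By (\ref{Ft}), the integral of $F$ is $-\ell-\frac12+\frac{5}{2(1+w)}+(w-\frac32)u$. The counterterm contributes $\ell+\frac12(\ln\eta-1)$. The cutoff cancels and
\begin{equation}\label{I2}
\boxed{\;\delta_2=\eta\Big[\ln\eta-2+\frac5{1+w}+(2w-3)\artanh\frac1w\Big]\;}
\end{equation}
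For $\Lambda\gg1$ this tends to $\eta\ln\eta$. For $\Lambda\ll1$ it becomes $\eta[\ln\eta+\frac12\ln(\Lambda/4)+\frac12]$, which must remain small for the expansion to hold.

The same integral with $F^{\rm loc}$ gives $\delta_2^{\rm loc}=\eta(\ln\eta+1)$. This agrees with the second density derivative of the known energy density of one site \cite{popov,mora09},
\begin{equation}\label{eos2}
\mathcal E=\frac{g_r}{2}\Big(\frac n2\Big)^2\Big[1+\eta\Big(\ln\eta-\frac12\Big)\Big].
\end{equation}
Reference \cite{bardin} keeps only the first term in the bracket and finds $\delta_2=\frac32\eta+\eta^2>0$. The second term of (\ref{eos2}) is, however, the dominant correction. Together with (\ref{ineq}) it gives $\delta_2<\eta(\ln\eta+1)$, which is negative for $\eta<1/e$. Relative to the same mean-field reference, quantum fluctuations therefore lower the frequency of a dilute two-dimensional junction at every $\Lambda$.

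\section{Finite temperature}\label{sec:T}

At temperature $T$ the Josephson line consists of many close transitions. On a finite grid, we choose a fixed window around $\Delta$ that excludes the energies $E^s_k\pm E^d_k$ for $k\neq0$. We define $(\hbar\Omega)^2$ as the ratio of the third to the first moment of the absorption spectrum of $Z$ within this window. Such a window exists. Indeed, replacing $d$ by $-d$ in (\ref{P}) shows that $P'=E^s-E^d$ satisfies $0<P'<\Delta$ and
\begin{equation}
\frac{P'}{P'^2-\Delta^2}=-\frac{1+ds}{4\mu d}.
\end{equation}

Equations (\ref{ZW})--(\ref{f}) remain valid with thermal averages. Each transition is weighted by the difference of the two Gibbs probabilities, and the sums over $l\geq2$ run over the transitions outside the window. The limit $N\to\infty$ can be taken term by term, because $H\geq c\Nx$ and (\ref{mom}) bound the tails of the Gibbs sums uniformly in $N$.

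Let $c_{d,s}=\coth(E^{d,s}/2k_BT)$. The summand in (\ref{Blim}) becomes $1+c_dd-c_s[3s/2+1/(2s)]$. The operator $W_2$ induces transitions of energy $P$ with weight $ds(c_d+c_s)/2$, and of energy $P'$ with weight $ds(c_d-c_s)/2$. Their contribution to $F$ is
\begin{equation}
-\frac s4\big[(c_d+c_s)(1-ds)-(c_d-c_s)(1+ds)\big]=\frac12c_d\,ds^2-\frac12c_ss .
\end{equation}
Thus (\ref{F0}) is replaced by
\begin{equation}\label{FT}
F_T=1+c_d\,d\Big(1+\frac{s^2}2\Big)-c_s\Big(2s+\frac1{2s}\Big).
\end{equation}
Thermal phonons raise the frequency, and thermal spin quasiparticles lower it. Equation (\ref{FT}) describes the centre of the line in the collisionless regime, and says nothing about its width.

Consider $D=3$, and let $v=\sqrt{\mu/m}$ be the sound velocity. At the lowest temperatures only phonons are excited. They have $d\simeq E^d/2\mu$ and $s^2\simeq1/(1+\Lambda)$, so that
\begin{equation}\label{T4}
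\delta_3(T)-\delta_3(0)\simeq\frac{3+2\Lambda}{2(1+\Lambda)}\,\frac{\pi^2(k_BT)^4}{30\,\hbar^3v^3n\mu}>0 .
\end{equation}
For $\Delta\ll k_BT\ll\mu$ the term $-c_s/(2s)$ dominates, with $s\simeq E^s/2\mu$, and
\begin{equation}
\delta_3(T)-\delta_3(0)\simeq-\frac{m(k_BT)^2}{6\hbar^3vn}.
\end{equation}
Up to the sign, this is the thermal depletion of one site. A decrease with temperature, as found for barrier junctions in Ref.~\cite{bardin26}, thus holds in this range. In an extended junction it is reversed at temperatures well below the gap.

\section{Conclusions}

We have obtained the complete first quantum correction to the Josephson frequency of an extended bosonic junction. The general result is Eq.~(\ref{F}), which is proved to give the exact $1/N$ term on any finite grid. For a tunnel junction its infinite-volume limit has the closed forms (\ref{I3}), (\ref{I1}) and (\ref{I2}). Table~\ref{tab} compares their limits with the earlier predictions. The rule that quantum fluctuations raise the frequency in $D=2,3$ fails in $D=2$, and fails in $D=3$ for strong tunneling.

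\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$D$ & Quantity & Ref.~\cite{bardin} & $\Lambda\ll1$ & $\Lambda\gg1$\\
\hline
3 & $\delta_3/(4\sqrt{2\gamma/\pi})$ & $2$ & $2-\pi/(4\sqrt\Lambda)$ & $5/3$\\
2 & $\delta_2/\eta$ & $3/2+\eta$ & $\ln\eta+\frac12\ln(\Lambda/4)+\frac12$ & $\ln\eta$\\
1 & $\pi\sqrt{-\gamma}\,\delta_1$ & $-1$ & $-3$ & $1-\ln(4\sqrt\Lambda)$\\
\hline
\end{tabular}
\caption{The correction $\delta_D$ defined in Eq.~(\ref{defdelta}), for $g_{12}=0$ and $T=0$. The last two columns are the limits of the formulas derived here.}
\label{tab}
\end{table}

The difference matters for experiments. For a one-dimensional junction with $\gamma=-20$ and $\Lambda=10^4$, close to the example proposed in Ref.~\cite{bardin}, one has $I_1\simeq-5.0$. The first-order reduction of the frequency is then about $18\%$ rather than $3.6\%$, large enough for higher orders to become visible. In $D=1,3$ the local approximation predicts a $\delta_D$ independent of $J$. Measuring the frequency as a function of $J$ at fixed density would therefore distinguish the two theories.

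Our results concern small oscillations of uniform, locally coupled gases. We have not calculated a correction to the self-trapping threshold. In extended junctions self-trapped states can decay by emitting pairs of excitations \cite{hipolito,batini}, so that problem requires a time-dependent treatment.

\section*{References}
\begin{thebibliography}{99}
\bibitem{smerzi} Smerzi A, Fantoni S, Giovanazzi S and Shenoy S R 1997 {\it Phys. Rev. Lett.} {\bf 79} 4950
\bibitem{albiez} Albiez M {\it et al} 2005 {\it Phys. Rev. Lett.} {\bf 95} 010402
\bibitem{pigneur} Pigneur M {\it et al} 2018 {\it Phys. Rev. Lett.} {\bf 120} 173601
\bibitem{zibold} Zibold T, Nicklas E, Gross C and Oberthaler M K 2010 {\it Phys. Rev. Lett.} {\bf 105} 204101
\bibitem{abad} Abad M and Recati A 2013 {\it Eur. Phys. J. D} {\bf 67} 148
\bibitem{bardin} Bardin A, Lorenzi F and Salasnich L 2023 Quantum fluctuations in atomic Josephson junctions: the role of dimensionality, arXiv:2306.02284
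\bibitem{lhy} Lee T D, Huang K and Yang C N 1957 {\it Phys. Rev.} {\bf 106} 1135
\bibitem{lieb} Lieb E H and Liniger W 1963 {\it Phys. Rev.} {\bf 130} 1605
\bibitem{schick} Schick M 1971 {\it Phys. Rev. A} {\bf 3} 1067
\bibitem{popov} Popov V N 1972 {\it Theor. Math. Phys.} {\bf 11} 565
\bibitem{abdullaev} Abdullaev F Kh, Galimzyanov R M and Shermakhmatov A M 2023 arXiv:2306.04989
\bibitem{bardin26} Bardin A, Lorenzi F and Salasnich L 2026 arXiv:2604.27809
\bibitem{meier} Meier F and Zwerger W 2001 {\it Phys. Rev. A} {\bf 64} 033610
\bibitem{furutani} Furutani K, Tempere J and Salasnich L 2022 {\it Phys. Rev. B} {\bf 105} 134510
\bibitem{vianello} Vianello C, Salvatore S and Salasnich L 2025 arXiv:2509.00902
\bibitem{hideg} Hideg O, Salvatore S and Salasnich L 2026 arXiv:2605.00571
\bibitem{cappellaro} Cappellaro A, Macr\`i T, Bertacco G F and Salasnich L 2017 {\it Sci. Rep.} {\bf 7} 13358
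\bibitem{lavoine} Lavoine L, Hammond A, Recati A, Petrov D S and Bourdel T 2021 {\it Phys. Rev. Lett.} {\bf 127} 203402
\bibitem{recati} Recati A and Piazza F 2019 {\it Phys. Rev. B} {\bf 99} 064505
\bibitem{phuc} Phuc N T, Kawaguchi Y and Ueda M 2013 {\it Ann. Phys.} {\bf 328} 158
\bibitem{gritsev} Gritsev V, Polkovnikov A and Demler E 2007 {\it Phys. Rev. B} {\bf 75} 174511
\bibitem{grisins} Gri\v{s}ins P and Mazets I E 2013 {\it Phys. Rev. A} {\bf 87} 013629
\bibitem{mora03} Mora C and Castin Y 2003 {\it Phys. Rev. A} {\bf 67} 053615
\bibitem{book} Pitaevskii L and Stringari S 2016 {\it Bose-Einstein Condensation and Superfluidity} (Oxford: Oxford University Press)
\bibitem{lewin} Lewin M, Nam P T, Serfaty S and Solovej J P 2015 {\it Commun. Pure Appl. Math.} {\bf 68} 413
\bibitem{bossmann} Bo{\ss}mann L, Petrat S and Seiringer R 2021 {\it Forum Math. Sigma} {\bf 9} e28
\bibitem{imambekov} Imambekov A, Schmidt T L and Glazman L I 2012 {\it Rev. Mod. Phys.} {\bf 84} 1253
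\bibitem{mora09} Mora C and Castin Y 2009 {\it Phys. Rev. Lett.} {\bf 102} 180404
\bibitem{hipolito} Hipolito R and Polkovnikov A 2010 {\it Phys. Rev. A} {\bf 81} 013621
\bibitem{batini} Batini L, Erne S, Schmiedmayer J and Berges J 2024 arXiv:2410.10543
\end{thebibliography}

\end{document}
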